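\documentclass[11pt]{amsart}
\usepackage[vmargin=1in,hmargin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\HI}{\mathcal{HI}_g^1}
\newcommand{\HK}{\mathcal{HK}_g^1}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}

\title[The BCJ homomorphism on handlebody groups]{The Birman--Craggs--Johnson homomorphism on handlebody groups: short proofs}
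\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holden found the images of the handlebody Torelli group and the handlebody Johnson kernel under the Birman--Craggs--Johnson homomorphism, and showed that the resulting cup products span spaces of dimension on the order of $g^6$ and $g^4$. We give short proofs of these theorems. The images are cut out by the vanishing of the Rochlin invariant of $\Sph^3$, and the cup products are detected on pairs of disjoint subhandlebodies. We also recover Holden's explicit subspaces of second homology in every genus $g\geq 4$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Surface mapping class groups}
Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$ with a marked disk $D$, and let $\Mod_g^1$ be its mapping class group relative to $D$. The \emph{Torelli group} $\cI_g^1$ consists of the classes acting trivially on $H_1(\Sigma;\Z)$. The \emph{Johnson kernel} $\cK_g^1$ is the subgroup generated by separating twists; for $g\geq 3$, it is the kernel of the Johnson homomorphism \cite{JohnsonII}. Building on Birman--Craggs \cite{BC}, Johnson \cite{BCJ} assembled Rochlin invariants into the Birman--Craggs--Johnson (BCJ) homomorphism
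\[
\sigma\colon \cI_g^1\to B_3 .
\]
Here $B_r$ is the space of Boolean polynomials over $\F_2$ of degree at most $r$ in variables $\ba_1,\bb_1,\dots,\ba_g,\bb_g$ attached to a symplectic basis. Brendle--Farb \cite{BrendleFarb} used $\sigma$ to produce classes in the second cohomology of $\cI_g^1$ and $\cK_g^1$.

\subsection{Handlebody groups}
Write $\Sigma=\partial\cV$ for a handlebody $\cV$ in which the classes $b_i$ are represented by boundaries of disks. The mapping classes that extend over $\cV$ form the handlebody group $\cH_g^1$. We study the \emph{handlebody Torelli group} $\HI=\cH_g^1\cap\cI_g^1$ and the \emph{handlebody Johnson kernel} $\HK=\cH_g^1\cap\cK_g^1$. The results below are due to Holden \cite{Holden}, and our purpose is to simplify their proofs.

\subsection{The image of the BCJ homomorphism}
Let $B_r^b\subset B_r$ be the span of the monomials that contain at least one $\bb_i$. This space is called $B_r^{b_i}$ in \cite{Holden}, where the following is proved for $g\geq3$.

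\begin{maintheorem}\label{thm:A}
For $g\geq 2$, we have $\sigma(\HK)=B_2^b$ and $\sigma(\HI)=B_3^b$.
\end{maintheorem}

\subsection{Cup products and second cohomology}
The next two theorems measure the span of the cup products of classes in $H^1(-;\F_2)$ that come from $\sigma$.

\begin{maintheorem}\label{thm:B}
For $g\geq4$, the image of $\sigma^*\colon H^2(B_3^b;\F_2)\to H^2(\HI;\F_2)$ has dimension $\frac{49}{72}g^6+O(g^5)$.
\end{maintheorem}

\begin{maintheorem}\label{thm:C}
Let $G$ be $\HK$ or $\HI$. For $g\geq4$, the image of $\sigma^*\colon H^2(B_2^b;\F_2)\to H^2(G;\F_2)$ has dimension $\frac98g^4+O(g^3)$.
\end{maintheorem}

When $G=\HI$, the map in Theorem \ref{thm:C} is formed by following $\sigma$ with a linear retraction $B_3^b\to B_2^b$. Any retraction will do. As in \cite{Holden}, there is an integral version for Morita's lift $\rho\colon\cK_g^1\to\mathcal A$ of $\sigma$.

\begin{corollary}\label{cor:integral}
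Let $\mathcal A'=\rho(\HK)$. For $g\geq 4$, the image of $\rho^*\colon H^2(\mathcal A';\Z)\to H^2(\HK;\Z)$ has rank at least $\frac98g^4+O(g^3)$.
\end{corollary}

Holden deduces these bounds from a finer statement \cite[Theorems 7.1 and 8.1]{Holden}. We do not need it for the bounds, but we reprove it as well. For monomials $u$ and $v$, call $u\wedge v$ \emph{index-matched} if, for some $i$, one of them contains $\ba_i$ and the other contains $\bb_i$.

\begin{maintheorem}\label{thm:D}
Let $g\geq4$, and let $(G,r)$ be $(\HK,2)$ or $(\HI,3)$. Let $u,v\in B_r^b$ be monomials. Then $u\wedge v$ lies in the image of $\sigma_*\colon H_2(G;\F_2)\to H_2(B_r^b;\F_2)$ provided that:
\begin{itemize}
\item $u\wedge v$ is not index-matched; or
\item $r=3$ and at least one of $u,v$ has degree at most $2$.
\end{itemize}
\end{maintheorem}

\subsection{Comparison with earlier work}
In \cite{Holden}, the upper bound in Theorem \ref{thm:A} comes from Omori's normal generator for $\HI$ \cite{Omori}, together with a check of each generator of a matrix group on each type of monomial. Theorems \ref{thm:B} and \ref{thm:C} come from Theorem \ref{thm:D}, which is proved there through a list of sixteen types and ten further propositions. We replace these arguments with two observations.
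\begin{itemize}
\item The space $B_r^b$ consists of the polynomials in $B_r$ that vanish on the self-linking forms of the standard embeddings $\cV\hookrightarrow\Sph^3$. This gives the upper bound in Theorem \ref{thm:A} with no generating set.
\item The lower bound in Theorem \ref{thm:A} holds inside each subhandlebody of genus at least $2$. Almost every pair of monomials is carried by disjoint subhandlebodies, and this gives Theorems \ref{thm:B} and \ref{thm:C}.
\end{itemize}
Theorem \ref{thm:D} then needs one induction and the centrality of the boundary twist.

Several ingredients are borrowed. It is classical that regluing a handlebody by a map that extends over it does not change the manifold. This underlies the work of Pitsch \cite{Pitsch} and Riba \cite{Riba} on invariants of homology spheres, and it is remarked on in the introduction of \cite{Holden}. Lemma \ref{lem:span} condenses Holden's proof of the lower bound, and the use of nested twists in Proposition \ref{prop:lot} is adapted from \cite[Proposition 8.2]{Holden}. The method of abelian cycles follows Sakasai \cite{Sakasai} and Brendle--Farb \cite{BrendleFarb}, and the term ``index-matched'' is from \cite{BrendleFarb}. Subsurfaces indexed by sets of handles appear in Putman \cite{Putman} and Church--Putman \cite{ChurchPutman}. No result of \cite{Holden} or \cite{Omori} is used below.

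\section{Polynomial functions on quadratic forms}

Let $H=H_1(\Sigma;\F_2)$, with intersection form $x\cdot y$ and symplectic basis $a_1,b_1,\dots,a_g,b_g$. Let $\Omega$ be the set of functions $\omega\colon H\to\F_2$ satisfying $\omega(x+y)=\omega(x)+\omega(y)+x\cdot y$, and let $B$ be the algebra of all functions $\Omega\to\F_2$. Each $x\in H$ gives an element $\bar x\in B$ by $\bar x(\omega)=\omega(x)$, and
\[
\overline{x+y}=\bar x+\bar y+x\cdot y .
\]
The group $\Mod_g^1$ acts on $B$ by algebra automorphisms, with $\phi(\bar x)=\overline{\phi(x)}$.

We call $\ba_i$ and $\bb_i$ the \emph{letters} of \emph{index} $i$, and we speak of $a$-letters and $b$-letters. For a letter $c$, write $c^*$ for the other letter of the same index. Put $q_i=\ba_i\bb_i$. The letters are coordinates identifying $\Omega$ with $\F_2^{2g}$, so the square-free monomials in them form a basis of $B$. For $S\subset\{1,\dots,g\}$, let $B_r^b(S)$ be the span of the monomials in $B_r^b$ whose indices all lie in $S$.

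Define
\[
\Omega_b=\{\omega\in\Omega : \omega(b_1)=\dots=\omega(b_g)=0\}.
\]
Restriction to $\Omega_b$ kills the monomials that contain a $b$-letter, and it leaves the other monomials linearly independent. Therefore
\begin{equation}\label{eq:vanish}
B_r^b=\{p\in B_r : p \text{ vanishes on } \Omega_b\}.
\end{equation}

\section{The Birman--Craggs--Johnson homomorphism}

A Heegaard embedding $h\colon\Sigma\hookrightarrow\Sph^3$ determines a form $\omega_h\in\Omega$. Its value on the class of a curve is the mod $2$ linking number of the image of that curve with a push-off from $h(\Sigma)$. For $k\in\cI_g^1$, let $M(h,k)$ be the homology sphere obtained by cutting $\Sph^3$ along $h(\Sigma)$ and regluing by $hkh^{-1}$. Let $\mu$ be the Rochlin invariant, so that $\mu(\Sph^3)=0$. Johnson \cite{BCJ} constructed a homomorphism $\sigma\colon\cI_g^1\to B_3$ with the following properties. The last three are his Lemmas 13, 12a and 12b.
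\begin{enumerate}
\item[(J1)] $\sigma(k)(\omega_h)=\mu(M(h,k))$ for every Heegaard embedding $h$.
\item[(J2)] $\sigma(\phi k\phi^{-1})=\phi(\sigma(k))$ for all $\phi\in\Mod_g^1$.
\item[(J3)] Suppose that a curve $x$ bounds a subsurface missing $D$, with symplectic basis $u_1,v_1,\dots,u_n,v_n$. Then $\sigma(T_x)=\sum_i\bar u_i\bar v_i$.
\item[(J4)] Suppose that a bounding pair $y,y'$ bounds a genus one subsurface missing $D$ that contains classes $u,v$ with $u\cdot v=1$. Then $\sigma(T_yT_{y'}^{-1})=\bar u\bar v\,(\overline{[y]}+1)$.
\end{enumerate}
By (J3), we have $\sigma(\cK_g^1)\subset B_2$.

\section{Handlebody groups}

To treat both groups together, set $G_2=\HK$ and $G_3=\HI$.

\subsection{Subhandlebodies}
Build $\cV$ from a ball by gluing on solid tori $\cV_1,\dots,\cV_g$ along disjoint disks in its boundary sphere, away from $D$. The one-holed torus $\Sigma_i=\cV_i\cap\Sigma$ contains curves $\mathfrak a_i$ and $\mathfrak b_i$ representing $a_i$ and $b_i$, and $\mathfrak b_i$ bounds a disk in $\cV_i$.

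Given $S\subset\{1,\dots,g\}$, choose a disk in the sphere that surrounds the attaching disks indexed by $S$ and misses both $D$ and the other attaching disks. Pushed into the ball, it cuts off a handlebody $\cV_S$ of genus $|S|$. Put $\Sigma_S=\cV_S\cap\Sigma$. Everything below holds for any such choice. If $S$ and $T$ are disjoint, we can choose $\cV_S$ and $\cV_T$ to be disjoint.

Let $\cH(S)\subset\cH_g^1$ be the handlebody group of $\cV_S$ relative to the cutting disk, extended by the identity, and let $G_r(S)=G_r\cap\cH(S)$. The group $\cH(S)$ normalizes $G_r(S)$ and fixes the letters with index outside $S$.

\subsection{Disk and annulus twists}\label{sec:twists}
A twist about the boundary of a disk in $\cV$ extends over $\cV$. By (J3), this gives the following elements of $\HK$:
\begin{itemize}
\item the twist $t_i$ about $\partial\Sigma_i$, which has $\sigma(t_i)=q_i$ and lies in $G_2(S)$ when $i\in S$; and
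\item the twist $t$ about $\partial D$, which has $\sigma(t)=q_1+\dots+q_g$ and is central in $\Mod_g^1$.
\end{itemize}

Now let $i,j\in S$ be distinct. Join $\Sigma_i$ to $\mathfrak a_j$ by an arc in $\Sigma_S$ whose interior misses $\mathfrak a_j$ and every $\Sigma_n$ with $n\neq j$. A thin neighborhood of the union of $\Sigma_i$, the arc and $\mathfrak a_j$ has genus one and two boundary curves $y,y'$, both in the class $a_j$. Replacing $\Sigma_i$ in this neighborhood by the attaching disk of $\cV_i$ gives an annulus in $\cV_S$ bounded by $y\cup y'$. Push its interior into the interior of $\cV_S$ and twist along it. This shows that $f_{ij}=T_yT_{y'}^{-1}$ lies in $G_3(S)$. By (J4),
\[
\sigma(f_{ij})=q_i(\ba_j+1).
\]
For $n\neq j$, the curves $y,y'$ miss $\partial\Sigma_n$, so $f_{ij}$ commutes with $t_n$.

\subsection{Symplectic representation}
For $j\in S$, the disk twist $T_{\mathfrak b_j}\in\cH(S)$ sends $\ba_j$ to $\ba_j+\bb_j+1$ and fixes the other letters. In particular, it fixes every $q_i$. We need one more family of automorphisms. These are the maps $X_{ij}$ and $Y_{ij}$ of \cite{Holden} with $i\neq j$.

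\begin{lemma}\label{lem:E}
Let $c,d$ be letters with distinct indices in $S$, and suppose that $c$ is an $a$-letter or $d$ is a $b$-letter. Then some $E_{c,d}\in\cH(S)$ acts on the letters by
\[
c\mapsto c+d,\qquad d^*\mapsto d^*+c^*,
\]
and fixes the rest.
\end{lemma}

\begin{proof}
Let $L\subset H_1(\Sigma_S;\Z)$ be the span of the $b_i$ with $i\in S$. Every symplectic automorphism of $H_1(\Sigma_S;\Z)$ that preserves $L$ is induced by an element of $\cH(S)$ \cite{Hirose}. Write $c^*=\bar x$ and $d=\bar y$ for basis vectors $x,y$. Since $x\cdot y=0$, the map $z\mapsto z+(z\cdot x)y+(z\cdot y)x$ is symplectic. It preserves $L$ because $x$ or $y$ lies in $L$. Modulo $2$, it acts as stated.
\end{proof}

\section{The image of the BCJ homomorphism}

Theorem \ref{thm:A} is the combination of Lemma \ref{lem:upper} with the case $S=\{1,\dots,g\}$ of Corollary \ref{cor:lower}.

\subsection{The upper bound}

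\begin{lemma}\label{lem:upper}
For $r\in\{2,3\}$, we have $\sigma(G_r)\subset B_r^b$.
\end{lemma}

\begin{proof}
Let $h\colon\cV\hookrightarrow\Sph^3$ be an embedding for which the closure of the complement is a handlebody. If $k\in\HI$, then $hkh^{-1}$ extends over $h(\cV)$. Hence $M(h,k)\cong\Sph^3$, and $\sigma(k)(\omega_h)=0$ by (J1).

Each $\mathfrak b_i$ bounds a disk in $\cV$ that misses its outward push-off, so $\omega_h\in\Omega_b$. Precomposing $h$ with the disk twist $T_{\mathfrak b_i}$ gives another such embedding. This adds $1$ to $\omega_h(a_i)$ and leaves the other coordinates unchanged. Thus every element of $\Omega_b$ occurs as some $\omega_h$, and $\sigma(k)$ vanishes on $\Omega_b$. Since $\sigma(G_r)\subset B_r$, the lemma follows from \eqref{eq:vanish}.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:span}
Let $|S|\geq2$, and let $U\subset B$ be an $\cH(S)$-invariant subspace containing $q_i$ for all $i\in S$. Then $B_2^b(S)\subset U$. If $U$ also contains $q_i\ba_j$ for all distinct $i,j\in S$, then $B_3^b(S)\subset U$.
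\end{lemma}

\begin{proof}
All indices below lie in $S$, and $j\neq i$. For a letter $d$ of index other than $i$, we have
\[
(E_{\ba_i,d}+1)\,q_i=d\,\bb_i,\qquad (T_{\mathfrak b_j}+1)\,\ba_j\bb_i=\bb_j\bb_i+\bb_i .
\]
The first identity gives the quadratic monomials, and the second then gives the linear ones. For letters $c,d$ whose indices differ from $i$ and from each other, we have
\[
(T_{\mathfrak b_j}+1)\,q_i\ba_j=q_i\bb_j+q_i,\qquad (E_{\ba_i,d}+1)\,q_ic=d\,\bb_i\,c .
\]
These give the cubic monomials with two indices and then those with three.
\end{proof}

\begin{corollary}\label{cor:lower}
If $|S|\geq 2$ and $r\in\{2,3\}$, then $B_r^b(S)\subset\sigma(G_r(S))$.
\end{corollary}

\begin{proof}
The subspace $\sigma(G_r(S))$ is $\cH(S)$-invariant by (J2). It contains $\sigma(t_i)=q_i$, and when $r=3$ it contains $\sigma(t_if_{ij})=q_i\ba_j$. Apply Lemma \ref{lem:span}.
\end{proof}

\section{Group cohomology and abelian cycles}

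\subsection{Abelian cycles}
For an abelian group $A$, there is a natural isomorphism $H_2(A;\Z)\cong\bigwedge^2A$ \cite[Theorem V.6.4]{Brown}. When $A$ is an $\F_2$-vector space, universal coefficients embed this group in $H_2(A;\F_2)$. Commuting elements $f,f'\in G_r$ define a map $\Z^2\to G_r$, and the image of the fundamental class is their \emph{abelian cycle}. By naturality, $\sigma_*$ takes this cycle to $\sigma(f)\wedge\sigma(f')$.

Let $W_r\subset\bigwedge^2B_r^b$ be the span of these elements over all commuting pairs in $G_r$. It is $\cH_g^1$-invariant by (J2), and it lies in the image of $\sigma_*$. Over $\F_2$, the map $\sigma^*$ is the transpose of $\sigma_*$. Hence
\begin{equation}\label{eq:rank}
\dim\sigma^*\big(H^2(B_r^b;\F_2)\big)\geq\dim W_r .
\end{equation}

\begin{lemma}\label{lem:disjoint}
If $S$ and $T$ are disjoint and each has at least two elements, then $B_r^b(S)\wedge B_r^b(T)\subset W_r$.
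\end{lemma}

\begin{proof}
Choose $\cV_S$ and $\cV_T$ to be disjoint. Then $G_r(S)$ commutes with $G_r(T)$, and Corollary \ref{cor:lower} applies to both.
\end{proof}

\subsection{Dimension counting}
Let $N_r=\dim B_r^b=\sum_{n\leq r}\big(\binom{2g}{n}-\binom gn\big)$, so that
\[
N_2=\frac{3g^2+g}2,\qquad N_3=\frac{7g^3+5g}6 .
\]

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
The wedges $u\wedge v$ of distinct monomials form a basis of $\bigwedge^2B_r^b$. By Lemma \ref{lem:disjoint}, such a wedge lies in $W_r$ unless $u$ and $v$ share an index or one of them has only one index. Each index occurs in $O(g^{r-1})$ monomials, and only $2g$ monomials have a single index. So there are $O(g^{2r-1})$ exceptions, and
\[
\dim W_r\geq\binom{N_r}2-O(g^{2r-1}).
\]
On the other hand, $\dim H^2(B_r^b;\F_2)=\binom{N_r+1}2$. By \eqref{eq:rank}, the image of $\sigma^*$ in $H^2(G_r;\F_2)$ has dimension $\frac12N_r^2+O(g^{2r-1})$. It is nonzero for every $g\geq4$, as we may take $S=\{1,2\}$ and $T=\{3,4\}$.

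This proves Theorem \ref{thm:B}, and Theorem \ref{thm:C} for $\HK$. The map in Theorem \ref{thm:C} for $\HK$ is the map for $\HI$ followed by restriction, so the same estimate holds for $\HI$.
\end{proof}

\subsection{Integral coefficients}
Morita's homomorphism $\rho$ takes values in the elements of degree at most $2$ of a polynomial ring $\mathcal A$ over $\Z$ in finitely many variables, and $\sigma|_{\cK_g^1}$ factors through $\rho$. See \cite{Morita} and \cite[Section 4]{BrendleFarb}. In particular, $\mathcal A'$ is free abelian of finite rank.

\begin{proof}[Proof of Corollary \ref{cor:integral}]
Let $P\subset\bigwedge^2\mathcal A'$ be the image of $H_2(\HK;\Z)$. It is free abelian, and its image in $\bigwedge^2B_2^b$ contains $W_2$. Hence $\operatorname{rank}P\geq\dim W_2$. The restriction map
\[
H^2(\mathcal A';\Z)=\operatorname{Hom}\big(\textstyle\bigwedge^2\mathcal A',\Z\big)\to\operatorname{Hom}(P,\Z)
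\]
has finite cokernel and kills $\ker\rho^*$. So the image of $\rho^*$ has rank at least $\dim W_2$.
\end{proof}

\section{Explicit classes detected by $B_2^b$ and $B_3^b$}

Theorem \ref{thm:D} follows from the two propositions of this section. Throughout, $g\geq4$.

\subsection{Lower order terms}

\begin{proposition}\label{prop:lot}
We have $B_2^b\wedge B_3^b\subset W_3$.
\end{proposition}

\begin{proof}
The elements $u\in B$ with $u\wedge B_3^b\subset W_3$ form an $\cH_g^1$-invariant subspace. By Lemma \ref{lem:span}, it is enough to show that $q_i\wedge v\in W_3$ for every $i$ and every monomial $v\in B_3^b$. Since $t$ is central, Theorem \ref{thm:A} gives
\[
(q_1+\dots+q_g)\wedge v\in W_3\quad\text{for all } v\in B_3^b .
\]
So for each $v$, we may omit one value of $i$.

Let $k\neq l$. The map $t_kf_{kl}$ commutes with $t_i$ for all $i\neq l$. Thus $q_i\wedge q_k\ba_l\in W_3$ for $i\neq l$, and hence for all $i$. We also have $q_i\wedge q_k\in W_3$, since $t_i$ and $t_k$ commute. Applying $T_{\mathfrak b_l}$, we conclude that
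\begin{equation}\label{eq:qqc}
q_i\wedge q_kc\in W_3\quad\text{for all $i,k$ and all letters $c$ of index other than $k$.}
\end{equation}

Now let $v\in B_3^b$ be any monomial. It contains some $\bb_j$, and we may assume that $i\neq j$. Let $S$ be the complement of $\{i\}$. Write $v=mp$, where $m$ is the product of the letters of $v$ of index $i$ and $p\in B_3^b(S)$.
\begin{itemize}
\item If $m=1$, then $v\in\sigma(G_3(S))$ by Corollary \ref{cor:lower}, and $G_3(S)$ commutes with $t_i$.
\item If $m=q_i$, then $v=q_i\bb_j$, and \eqref{eq:qqc} applies.
\item If $m$ is a letter, then $p\in B_2^b(S)$. The subspace $\{p'\in B: q_i\wedge mp'\in W_3\}$ is $\cH(S)$-invariant because $\cH(S)$ fixes $q_i$ and $m$. It contains $q_k$ for all $k\in S$ by \eqref{eq:qqc}, so it contains $p$ by Lemma \ref{lem:span}.\qedhere
\end{itemize}
\end{proof}

\subsection{Elements that are not index-matched}

\begin{proposition}\label{prop:nonIM}
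Let $u,v\in B_r^b$ be monomials, both cubic if $r=3$. If $u\wedge v$ is not index-matched, then $u\wedge v\in W_r$.
\end{proposition}

\begin{proof}
We induct on the number of letters common to $u$ and $v$. If there are none, then $u$ and $v$ have disjoint sets of indices. For $r=3$, both sets have at least two elements. For $r=2$, they lie in disjoint sets of size two, since $g\geq4$. In either case Lemma \ref{lem:disjoint} applies.

Otherwise, we choose a common letter $c$ and a replacement $d$, interchanging $u$ and $v$ if necessary.
\begin{itemize}
\item Suppose that some $b$-letter is common, and let $c$ be one. The two monomials have at most $6<2g$ letters counted with multiplicity, so some index $n$ occurs at most once among them. We may assume that it does not occur in $u$. Take $d=\bb_n$ if $v$ does not contain $\bb_n$, and $d=\ba_n$ if it does.
\item Suppose that no $b$-letter is common, and let $c$ be a common $a$-letter. Each monomial has at most two $a$-letters, so at most $3<g$ distinct $a$-letters occur. Take $d=\ba_n$ to be one that does not occur. Since $\bb_n$ is not common, we may assume that it is not in $u$.
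\end{itemize}
In both cases, $d$ is not in $v$, its index does not occur in $u$, and Lemma \ref{lem:E} provides $E_{d,c}$. Let $v'$ be $v$ with $c$ replaced by $d$. It still contains a $b$-letter: in the first case it contains $\bb_n$, and in the second no $b$-letter was removed. Moreover, $u\wedge v'$ is not index-matched, and $u,v'$ have fewer common letters. By induction, $u\wedge v'\in W_r$.

Since $c$ is common and $u\wedge v$ is not index-matched, $c^*$ occurs in neither $u$ nor $v'$. So $E_{d,c}$ fixes $u$ and sends $v'$ to $v'+v$. Therefore
\[
u\wedge v=(E_{d,c}+1)(u\wedge v')\in W_r .\qedhere
\]
\end{proof}

\end{document}
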